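# A short proof of the Andrada–Núñez Sullca criterion for φ-symmetric Sasakian Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrada and Núñez Sullca proved that a solvable Sasakian Lie algebra with trivial centre and $\dim\operatorname{Im}\operatorname{ad}_\xi=2$ is $\varphi$-symmetric if and only if an associated Kähler Lie algebra is locally symmetric and a natural two-form on it is parallel. Their proof uses the root theory of normal $j$-algebras and their modifications. We give a short proof from the Koszul formula, the Bianchi identities and the rotations $\exp(t\operatorname{ad}_\xi)$. It does not need solvability.

## 1. The theorem

Let $\mathfrak g$ be the Lie algebra of a simply connected Lie group $G$ with a left-invariant Sasakian structure $(\varphi,\xi,\eta,\langle\cdot,\cdot\rangle)$. As in [AN], the normalisation is
$$\eta([X,Y])=-2\langle X,\varphi Y\rangle ,$$
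and "$\varphi$-symmetric" means locally $\varphi$-symmetric in the sense of Takahashi [Ta]. Put $\mathfrak m=\ker\eta$ and $J=\varphi|_{\mathfrak m}$. Let $\theta(X,Y)$ be the orthogonal projection of $[X,Y]$ to $\mathfrak m$.

The Reeb flow preserves the Sasakian structure, so the derivation $D=\operatorname{ad}_\xi$ is skew-symmetric and commutes with $\varphi$. This gives an orthogonal decomposition
$$\mathfrak g=\mathbb R\xi\oplus\mathfrak h\oplus\mathfrak q,\qquad \ker D=\mathbb R\xi\oplus\mathfrak h,\qquad \mathfrak q=\operatorname{Im}D,$$
with $\mathfrak h$ and $\mathfrak q$ invariant under $J$. With the bracket $\theta$, the space $\mathfrak h\cong\ker D/\mathbb R\xi$ is a metric Lie algebra. Write $\nabla^{\mathfrak h}$ and $R^{\mathfrak h}$ for its Levi-Civita connection and curvature.

Assume that $\dim\mathfrak q=2$. Choose a unit vector $u\in\mathfrak q$ and put $v=Ju$. Then $D|_{\mathfrak q}=kJ$ with $k\ne0$. Since $D[u,v]=k[v,v]-k[u,u]=0$, we have
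$$[u,v]=2\xi+H\quad\text{with } H\in\mathfrak h ,$$
and $H$ does not depend on $u$. Define a two-form on $\mathfrak h$ by
$$\rho(x,y)=\langle\theta(x,y),H\rangle .$$
In [AN], the objects $\mathfrak h,H,\rho$ are called $\mathfrak h_1,H_0,\rho_0$.

**Theorem 1.** *Let $\mathfrak g$ be any Sasakian Lie algebra with $\dim\operatorname{Im}\operatorname{ad}_\xi=2$. Then*
$$\mathfrak g\ \text{is $\varphi$-symmetric}\iff \nabla^{\mathfrak h}R^{\mathfrak h}=0\ \text{ and }\ \nabla^{\mathfrak h}\rho=0 .$$

The centre of such an algebra is automatically trivial. Indeed, a central vector is orthogonal to $\operatorname{Im}\varphi$ and so is a multiple of $\xi$, which is not central.

**Previous results.** In dimension five, Calvaruso and Fino [CF] determined the $\varphi$-symmetric Sasakian Lie algebras with nontrivial centre. Loiudice and Lotta [LL] showed that all five-dimensional ones with trivial centre are $\varphi$-symmetric. The decomposition above comes from Andrada, Fino and Vezzoni [AFV], and the algebras with $\dim\mathfrak q=2$ were described by Andrada, Chiossi and Núñez Sullca [ACN].

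The best previous result is due to Andrada and Núñez Sullca. Their main theorem [AN, Theorem 4.14] is Theorem 1 for solvable $\mathfrak g$, that is, for $H\neq0$ and $\mathfrak h$ solvable. They treat $H=0$ by a separate argument [AN, Theorem 3.1]. They leave out the case where $H\ne0$ and $\mathfrak h$ is not solvable.

Theirs is, to my knowledge, the only existing proof. Its difficult direction is sufficiency, which has four stages:

1. Write $\mathfrak h$ as a modification of a normal $j$-algebra.
2. Use Piatetski-Shapiro's root decomposition to turn $\nabla^{\mathfrak h}\rho=0$ into the vanishing of certain root spaces.
3. Split a complex hyperbolic factor off a solvable model of the Kähler quotient.
4. Lift the modification to that model.

**What is new.** We replace all four stages by a count of indices. The covariant derivative of a Kähler curvature tensor is symmetric in three holomorphic indices and in two antiholomorphic ones. Invariance under $e^{tD}$ forces the complex line $\mathfrak q$ to occur equally often in the two groups, so it occurs zero, one or two times in each. These three cases give $\nabla^{\mathfrak h}R^{\mathfrak h}$, $\nabla^{\mathfrak h}\rho$ and $0$.

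This one argument proves both theorems of [AN]. It also covers the case left out there, without having to decide whether that case occurs.

The formulas (3) and (4) below, which give necessity, appear for solvable $\mathfrak g$ in [AN, Proposition 4.3]. We derive them directly. The Kähler symmetries are classical, and the idea of killing components of $\nabla R$ by isotropy goes back to É. Cartan. No result of [AN] or [ACN] is assumed.

The proof of Theorem 1 is complete at the end of Section 3. Section 4 is a supplement which shows that the complex hyperbolic factor found in [AN] can also be obtained without roots.

## 2. The transverse connection

We use two standard facts.

* Each local leaf space $B$ of the Reeb foliation is Kähler. The projection $\pi$ to $B$ is a Riemannian submersion that carries $\varphi$ to the complex structure of $B$ [BG].
* A Sasakian manifold is locally $\varphi$-symmetric if and only if all these spaces $B$ are locally symmetric [Ta, §2].

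Identify the bundle $\ker\eta$ with $\pi^*TB$, and let $\nabla$ be the pull-back of the Levi-Civita connection of $B$. For horizontal fields $X,Y$, the field $\nabla_XY$ is the horizontal part of the Levi-Civita derivative in $G$, and $\nabla_\xi Y=[\xi,Y]$. Indeed, these rules define a connection, and they are correct when $Y$ is the horizontal lift of a field on $B$.

Thus $\nabla$ is left-invariant, and the Koszul formula gives
$$2\langle\nabla_XY,Z\rangle=\langle[X,Y],Z\rangle-\langle[X,Z],Y\rangle-\langle\theta(Y,Z),X\rangle\tag{1}$$
for $X,Y,Z\in\mathfrak m$. Formula (1) also holds for $X=\xi$, where it says $\nabla_\xi=D$. So it holds for every $X\in\mathfrak g$. Each $\nabla_X$ is a skew-symmetric endomorphism of $\mathfrak m$ commuting with $J$.

The curvature of $B$ and its covariant derivative pull back to the left-invariant tensors given on $\mathfrak m$ by
$$\begin{aligned}R(X,Y)&=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\\ (\nabla_ZR)(X,Y)&=[\nabla_Z,R(X,Y)]-R(\nabla_ZX,Y)-R(X,\nabla_ZY).\end{aligned}\tag{2}$$
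They therefore satisfy the usual curvature symmetries, both Bianchi identities, and the Kähler identity $R(JX,JY)=R(X,Y)$. Moreover, $\mathfrak g$ is $\varphi$-symmetric if and only if $\nabla R=0$ on $\mathfrak m$.

We write $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$, and likewise for $\nabla R$.

## 3. Proof of Theorem 1

### Step 1. Derivatives along $\mathfrak h$

For $X\in\ker D$, the map $\operatorname{ad}_X$ commutes with $D$, so it preserves $\ker D$ and $\mathfrak q$. Hence all three terms on the right of (1) vanish when $X\in\ker D$, $Y\in\mathfrak h$ and $Z\in\mathfrak q$. So $\nabla_X$ preserves both $\mathfrak h$ and $\mathfrak q$.

Let $x,y,z\in\mathfrak h$. On $\mathfrak h$, formula (1) gives $\nabla_x=\nabla_x^{\mathfrak h}$ and $\nabla_\xi=0$. Thus $R(x,y)$ restricts to $R^{\mathfrak h}(x,y)$.

On $\mathfrak q\cong\mathbb C$, the maps $\nabla_x,\nabla_y,\operatorname{ad}_x,\operatorname{ad}_y$ commute with $J=D/k$, so they are complex scalars. Hence $[\nabla_x,\nabla_y]$ and $\operatorname{ad}_{[x,y]}$ vanish on $\mathfrak q$. By (1) and (2),
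$$\langle R(x,y)u,v\rangle=-\langle\nabla_{[x,y]}u,v\rangle=\tfrac12\langle H,[x,y]\rangle=\tfrac12\rho(x,y).$$
With respect to $\mathfrak m=\mathfrak h\oplus\mathfrak q$, we therefore have
$$R(x,y)=R^{\mathfrak h}(x,y)\ \oplus\ \tfrac12\rho(x,y)J .\tag{3}$$
Since $\nabla_z$ preserves this splitting and commutes with $J$, formula (2) gives
$$(\nabla_zR)(x,y)=(\nabla^{\mathfrak h}_zR^{\mathfrak h})(x,y)\ \oplus\ \tfrac12(\nabla^{\mathfrak h}_z\rho)(x,y)J .\tag{4}$$
This proves that the two conditions are necessary.

We also have
$$(\nabla_zR)(u,v,u,v)=-2R(\nabla_zu,v,u,v)-2R(u,\nabla_zv,u,v)=0,\tag{5}$$
because $\nabla_zu\in\mathbb Rv$ and $\nabla_zv\in\mathbb Ru$.

### Step 2. The Kähler symmetries

Extend all tensors complex-linearly. Let $\mathfrak m^{1,0}$ be the $i$-eigenspace of $J$, and for $Z_j,W_j\in\mathfrak m^{1,0}$ put
$$T(Z_1,Z_2,Z_3;W_1,W_2)=(\nabla_{Z_1}R)(Z_2,\overline W_1,Z_3,\overline W_2).$$

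By the Kähler identity, $R$ and each $\nabla_XR$ vanish when their first two arguments, or their last two, have the same type. Since $\nabla R$ is real and is skew in each of these pairs, $T=0$ implies $\nabla R=0$.

For the same reason, the last term vanishes in each of the Bianchi identities
$$(\nabla_{Z_1}R)(Z_2,\overline W_1)+(\nabla_{Z_2}R)(\overline W_1,Z_1)+(\nabla_{\overline W_1}R)(Z_1,Z_2)=0,$$
$$(\nabla_{Z_1}R)(Z_2,\overline W_1)Z_3+(\nabla_{Z_1}R)(\overline W_1,Z_3)Z_2+(\nabla_{Z_1}R)(Z_3,Z_2)\overline W_1=0 .$$
So $T$ is symmetric in $Z_1,Z_2,Z_3$. The pair symmetry of curvature exchanges $(Z_2,W_1)$ with $(Z_3,W_2)$, so $T$ is also symmetric in $W_1,W_2$.

### Step 3. The count

Assume that $\nabla^{\mathfrak h}R^{\mathfrak h}=0$ and $\nabla^{\mathfrak h}\rho=0$. Put $U=u-iv$, so that $\mathfrak m^{1,0}=\mathfrak h^{1,0}\oplus\mathbb CU$.

It suffices to show that $T$ vanishes when each argument either lies in $\mathfrak h^{1,0}$ or equals $U$. Suppose that $U$ occurs $r$ times among $Z_1,Z_2,Z_3$ and $s$ times among $W_1,W_2$.

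The maps $e^{tD}$ are orthogonal automorphisms of $\mathfrak g$ fixing $\xi$, so they preserve $\nabla R$ by (1) and (2). They fix $\mathfrak h$ pointwise and send $U$ to $e^{ikt}U$. Our component of $T$ therefore equals $e^{ik(r-s)t}$ times itself for all $t$, and it vanishes unless $r=s$. As $s\le2$, two cases remain.

* If $r=s\le1$, Step 2 lets us reorder the arguments so that $Z_1,Z_2,W_1\in\mathfrak h^{1,0}$. Then $(\nabla_{Z_1}R)(Z_2,\overline W_1)=0$ by (4) and the hypotheses.
* If $r=s=2$, reorder so that $Z_1\in\mathfrak h^{1,0}$. By (5), the component is
$$(\nabla_{Z_1}R)(U,\overline U,U,\overline U)=-4(\nabla_{Z_1}R)(u,v,u,v)=0 .$$

Hence $T=0$, so $\nabla R=0$ and $\mathfrak g$ is $\varphi$-symmetric. ∎

## 4. Supplement: the complex hyperbolic factor

The root-space analysis in [AN] also identifies the Kähler quotient [AN, Theorem 4.15]. We give a version of that result with no roots and no solvability hypothesis. The translation of $\nabla^{\mathfrak h}\rho=0$ into the language of roots [AN, Proposition 4.10] is a separate statement about $\mathfrak h$, which we neither use nor reprove.

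Call a subspace of $\mathfrak h$ *parallel* if every $\nabla^{\mathfrak h}_x$ preserves it. Let $N$ be the simply connected Lie group of $\mathfrak h$ with its left-invariant metric. It is Kähler by Step 1.

**Proposition 2.** *Suppose that $a=|H|>0$. Then $\mathfrak g$ is $\varphi$-symmetric if and only if $\mathfrak h$ is locally symmetric and $H$ lies in a parallel $J$-invariant subspace $\mathfrak e\subset\mathfrak h$ of constant holomorphic sectional curvature.*

*In that case, put $2m=\dim\mathfrak e$. Then $N$ is isometric to $\mathbb CH^m(-a^2)\times K$, and the Kähler quotients are locally isometric to $\mathbb CH^{m+1}(-a^2)\times K$. Here $K$ is a point or a Hermitian symmetric space of noncompact type.*

*Proof.* By (3) and the Kähler identity, $\rho$ is $J$-invariant. So $\rho(x,y)=\langle JPx,y\rangle$ for a symmetric endomorphism $P$ of $\mathfrak h$ that commutes with $J$.

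Following [ACN], write $\operatorname{ad}_x|_{\mathfrak q}=\mu(x)+\gamma(x)J$ for $x\in\mathfrak h$. The Jacobi identity gives $[x,H]=2\mu(x)(2\xi+H)$. Its $\xi$-component says that $2\mu(x)=-\langle x,JH\rangle$. Consequently
$$\theta(x,H)=-\langle x,JH\rangle H,\qquad\text{and hence}\qquad PH=a^2H.\tag{6}$$

*Necessity.* Let $\mathfrak g$ be $\varphi$-symmetric. By Theorem 1, $\mathfrak h$ is locally symmetric and $P$ is parallel. So $\mathfrak e=\operatorname{Im}P$ is parallel and $J$-invariant, and it contains $H$.

Apply the count of Step 3 to $R$ itself. Up to symmetries, its only possibly nonzero components are those of $R^{\mathfrak h}$, the component $R(U,\overline U,U,\overline U)$, and
$$R(Z,\overline U,U,\overline W)=R(Z,\overline W,U,\overline U)=i\rho(Z,\overline W),\qquad Z,W\in\mathfrak h^{1,0}.\tag{7}$$
In particular, for $x\in\mathfrak h$ the operator $R(x,u)$ maps $\mathfrak h$ to $\mathfrak q$ and $\mathfrak q$ to $\mathfrak h$. For $x=Z+\overline Z$ and $y=W+\overline W$ we get
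$$R(x,u,u,y)=\tfrac12\operatorname{Re}\big(i\rho(Z,\overline W)\big)=\tfrac14\rho(Jx,y)=-\tfrac14\langle Px,y\rangle .$$

Given a unit vector $w\in\mathfrak e$, choose $x$ with $Px=-4w$ and put $A=R(x,u)$. Then $Au=w$ and $Av=Jw$, so skew-symmetry gives $Aw=-u$. Since $\nabla R=0$, the Ricci identity gives $A\cdot R=0$. Thus $e^{tA}$ preserves $R$ and $J$, and it sends $u$ to $(\cos t)u+(\sin t)w$.

Every unit vector of $\mathfrak e\oplus\mathfrak q$ has this form for some choice of $u,w,t$. So the holomorphic sectional curvature is constant on $\mathfrak e\oplus\mathfrak q$, and in particular on $\mathfrak e$.

*Sufficiency.* Let $\mathfrak e$ be as in the statement. By (1) and (6), for $x\in\mathfrak h$,
$$2\nabla_xH=-\langle x,JH\rangle H-\langle x,H\rangle JH-JPx .$$
Hence $\nabla_HH=-a^2JH$ and $\nabla_{JH}H=0$. For $x\perp H,JH$ we have $\theta(x,H)=0$ and $\nabla_Hx=\nabla_xH=-\frac12JPx$. Substituting in the definition of curvature gives
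$$R^{\mathfrak h}(JH,H)H=-a^4JH,\qquad 4R^{\mathfrak h}(x,H)H=P^2x-2a^2Px\quad(x\perp H,JH).$$

By the first equation, the constant holomorphic sectional curvature of $\mathfrak e$ is $-a^2$. Its totally real planes then have curvature $-a^2/4$ [KN, Ch. IX, §7]. For $x\in\mathfrak e$ orthogonal to $H$ and $JH$, the second equation now gives
$$|Px|^2-2a^2\langle Px,x\rangle=-a^4|x|^2,$$
that is, $Px=a^2x$. Together with (6), this shows that $P=a^2$ on $\mathfrak e$.

Let $\mathfrak f$ be the orthogonal complement of $\mathfrak e$ in $\mathfrak h$. For $x\in\mathfrak f$, the vector $JPx=-2\nabla_xH$ lies in both $\mathfrak f$ and $\mathfrak e$, so $Px=0$. Thus $P/a^2$ is the orthogonal projection onto the parallel subspace $\mathfrak e$. So $\rho$ is parallel, and Theorem 1 applies.

*The product decompositions.* We have just seen that necessarily $\mathfrak e=\operatorname{Im}P$ and $\mathfrak f=\ker P$. De Rham's decomposition theorem [KN, Ch. IV, §6] gives $N=\mathbb CH^m(-a^2)\times K$ with $K$ Hermitian symmetric.

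By the list of components that ends with (7), $R$ is the direct sum of its restrictions to $\mathfrak e\oplus\mathfrak q$ and to $\mathfrak f$. So it is the curvature tensor of $\mathbb CH^{m+1}(-a^2)\times K$. Locally symmetric spaces with the same curvature tensor at a point are locally isometric [KN, Ch. VI, §7], which identifies the quotients.

Finally, $\operatorname{ad}_{[x,y]}|_{\mathfrak q}=0$ gives $\gamma(\theta(x,y))=2k\langle x,Jy\rangle$. So the Kähler form of $N$ has the left-invariant, hence bounded, primitive $-\gamma/(2k)$. As in [Gr], Stokes' theorem excludes a compact factor. It also excludes a Euclidean factor, since a flat complex disc of radius $\ell$ would have area $O(\ell)$. ∎

## References

[ACN] A. Andrada, S. G. Chiossi and A. J. Núñez Sullca, *η-Einstein Sasakian Lie algebras*, Manuscripta Math. **177** (2026), Paper No. 12; arXiv:2504.16033.

[AFV] A. Andrada, A. Fino and L. Vezzoni, *A class of Sasakian 5-manifolds*, Transform. Groups **14** (2009), 493–512.

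[AN] A. Andrada and A. J. Núñez Sullca, *φ-symmetric Sasakian Lie algebras*, arXiv:2611.14213 (2026).

[BG] C. Boyer and K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.

[CF] G. Calvaruso and A. Fino, *Five-dimensional K-contact Lie algebras*, Monatsh. Math. **167** (2012), 35–59.

[Gr] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. **33** (1991), 263–292.

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, vols. I and II, Interscience, 1963 and 1969.

[LL] E. Loiudice and A. Lotta, *On five dimensional Sasakian Lie algebras with trivial center*, Osaka J. Math. **55** (2018), 39–49.

[Ta] T. Takahashi, *Sasakian φ-symmetric spaces*, Tôhoku Math. J. (2) **29** (1977), 91–113.
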